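\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\tP}{{}^{t}\!P}
\DeclareMathOperator{\Tor}{Tor}

\title{The Division Problem for Differential-Difference Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

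\begin{abstract}
A \emph{differential-difference system} on $\R^n$ is a finite system of linear equations, with constant coefficients, in the derivatives and translates of the unknown functions. In contrast with purely differential systems, it may have no smooth solution even when all compatibility conditions hold, because of small denominators. We prove that the Ehrenpreis--Malgrange--Palamodov theory extends to every such system, in every dimension, provided that the lengths of the $m$ shifts avoid a set of Hausdorff dimension at most $m-1$. Solvability is then equivalent to finitely many algebraic compatibility conditions, and the solutions of the homogeneous system are integrals of exponential solutions. The bound $m-1$ is sharp for $m\geq2$. We also prove that all systems with shifts in a given finitely generated group have closed range if and only if that group is cyclic. Finally, we treat systems built from wave propagators or from arbitrary convolution operators.
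\end{abstract}

\maketitle

\section{Introduction}

Let $h_1,\ldots,h_m$ be vectors in $\R^n$, and let $\tau_j$ be the shift operator $\tau_ju(x)=u(x+h_j)$. We study the system
\begin{equation}\label{E:system}
P(\partial_1,\ldots,\partial_n,\tau_1,\ldots,\tau_m)\,u=g,
\end{equation}
where $P$ is a $p\times q$ matrix of polynomials with complex coefficients, $g\in C^\infty(\R^n)^p$ is given, and $u\in C^\infty(\R^n)^q$ is unknown. (Negative powers of the $\tau_j$ can be removed by shifting the equations.) If \eqref{E:system} has a solution, then $g$ satisfies the \emph{compatibility conditions}
\begin{equation}\label{E:compat}
Ug=0\quad\text{whenever}\quad UP=0,
\end{equation}
where $U$ runs over the rows of convolution operators with compactly supported kernels. By the Hahn--Banach theorem, \eqref{E:compat} describes the closure of the range of $P$. The \emph{division problem} asks whether these conditions are sufficient, that is, whether $P$ has closed range.

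If there are no shifts, the answer is yes, by the theorem of Ehrenpreis, Malgrange and Palamodov. Moreover, the \emph{Fundamental Principle} then writes each solution of $Pu=0$ as an integral of exponential solutions (\cite{Ehr70}, \cite{Pal70}, \cite{Hor90}). The answer is also yes for a single equation with arbitrary shifts \cite{Ehr55}. For systems with shifts it is no in general. Already the pair $u(x+1)-u(x)=g_1(x)$, $u(x+\alpha)-u(x)=g_2(x)$ fails to have closed range when $\alpha$ is a Liouville number (compare \cite{Mei71}). The problem of extending the theory to shifts which are not of this bad kind goes back to Ehrenpreis \cite[Ch.~XI]{Ehr70}.

The positive results that we know of concern special classes of systems. Berenstein and Taylor \cite{BT80} proved the Fundamental Principle for convolution systems under a hypothesis of joint slow decrease. Berenstein, Taylor and Yger \cite{BTY83} treated two equations in two variables with commensurable shifts, and Berenstein and Yger \cite{BY86} studied further classes with rational shifts. In \cite{BY95} they considered shifts along one axis, obtaining closedness for complete intersections and, for general ideals, statements about powers of the ideal. For $n=1$ and commensurable shifts there is a complete theory; see Gluesing-Luerssen \cite{GL97}.

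Our first aim is to solve the division problem, and to prove the Fundamental Principle, for an \emph{arbitrary} matrix $P$ and almost all shifts. Our second aim is to find the groups of shifts for which the division problem is solvable without any exception.

The starting point is the recent work of Gonzalez, Wang, Kakehi and Christensen \cite{GWKC} on waves with three prescribed snapshots. They reduce that problem to two convolution equations. The compatibility condition turns out to suffice when the two Fourier transforms have a joint lower bound, since the bound yields a B\'ezout identity, and the open mapping theorem shows that it does not suffice at Liouville times. For a general system the Fourier transforms have common zeros, possibly of high dimension and multiplicity, so no joint lower bound is available. We show that it can be replaced by joint lower bounds for functions \emph{together with their Jacobian determinants}, one bound for each prime ideal of a polynomial ring.

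Here is the plan of the paper. Section 2 contains the analytic tool, Proposition \ref{T:jacobian}, which says that division and interpolation with growth conditions are possible after multiplying by a power of a Jacobian determinant. In Section 3 we define the required lower bounds. We show that they imply the sufficiency of finitely many algebraic compatibility conditions (Theorem \ref{T:solvability}) and the Fundamental Principle (Theorem \ref{T:principle}).

The main results are in Section 4. Write $h_j=t_jv_j$, with the directions $v_j$ fixed. Theorem \ref{T:main} states that both conclusions hold for \eqref{E:system} when $(t_1,\ldots,t_m)$ lies outside a set of Hausdorff dimension at most $m-1$. This bound cannot be lowered. Theorem \ref{T:cyclic} states that \emph{every} system with shifts in a finitely generated group $\Gamma\subset\R^n$ has closed range if and only if $\Gamma$ is cyclic. In particular, the division problem is solvable for all systems of partial differential equations with commensurable time delays. In Section 5 we apply the method to arbitrary convolution operators and to wave propagators.

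We do not decide whether the exceptional set of Theorem \ref{T:main} contains a given point. In particular, Ehrenpreis' conjecture on exponential polynomials with algebraic coefficients and frequencies (see \cite{BY86}, \cite{BY95}), which belongs to transcendence theory, is not settled here.

\emph{Notation.} We write $\E=C^\infty(\R^n)$, and $\E'$ for its strong dual. Put
$$
\Lambda(\zeta)=(2+|\zeta|)\,e^{|\operatorname{Im}\zeta|},\qquad \zeta\in\C^n,
$$
and call a function $F$ \emph{moderate} if $|F|\leq\Lambda^N$ for some $N$. Since $\Lambda\geq2$, constant factors can be absorbed in the exponent. Let $\OO$ be the ring of entire functions on $\C^n$ and $\A$ the subring of moderate ones. By Cauchy's estimates, $\A$ is stable under differentiation.

By the Paley--Wiener--Schwartz theorem, each $F\in\A$ is the \emph{symbol} of a unique convolution operator on $\E$, the one which multiplies $e^{i\zeta\cdot x}$ by $F(\zeta)$. We identify $\E'$ with $\A$ by sending $T$ to the function $\zeta\mapsto T(e^{i\zeta\cdot x})$. The transpose of a convolution operator is then multiplication by its symbol.

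\section{Koszul Complexes and Jacobian Determinants}

Throughout this section we fix $f=(f_1,\ldots,f_c)\in\A^c$, with zero set $Z$, and we put $L=2n+3$. The letter $\B$ stands for $\A$ or $\OO$. The Koszul complex $K(f;\B)$ is the exterior algebra over $\B$ on generators $e_1,\ldots,e_c$, with the antiderivation $\iota$ given by $\iota e_j=f_j$. Its homology $H_i(f;\B)$ is annihilated by each $f_j$.

Let $\LL$ be the space of forms $g=\sum g_{I,J}\,e_I\wedge d\bar\zeta_J$ such that $g$ and $\bar\partial g$ are square integrable against some weight $\Lambda^{-N}$. If $\B=\OO$, we only ask that they be locally square integrable. All the $e_j$ and $d\bar\zeta_l$ anticommute, and $e_I\wedge d\bar\zeta_J$ has degree $|I|-|J|$. Then $\nabla=\iota-\bar\partial$ makes $\LL$ a complex.

The function $\log\Lambda$ is plurisubharmonic. So by H\"ormander's theorem \cite[Theorem 4.4.2]{Hor90}, the operator $\bar\partial$ is exact on $\LL$ when $|J|>0$, and its kernel for $|J|=0$ is $K(f;\B)$. It follows that
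\begin{equation}\label{E:quasi}
K(f;\B)\hookrightarrow(\LL,\nabla)\quad\text{induces an isomorphism on homology.}
\end{equation}
Without growth conditions, the same holds on any ball.

The next lemma is the classical Koszul argument of H\"ormander \cite{Hor67} and Kelleher and Taylor \cite{KT71}, in the notation of Andersson \cite{And04}. For $g=1$ it is the B\'ezout theorem used in \cite{GWKC}.

\begin{lemma}\label{T:koszul}
Suppose that $g\in\LL$, $\nabla g=0$, and $|g|\leq w\,|f|^L$, where $w$ is moderate (or locally bounded, if $\B=\OO$). Then $g=\nabla h$ for some $h\in\LL$ which vanishes wherever $g$ does. In particular, a cycle of $K(f;\B)$ which satisfies this estimate is a boundary in $K(f;\B)$.
\end{lemma}

\begin{proof}
Outside $Z$, put $\sigma=|f|^{-2}\sum\bar f_je_j$ and $\omega=\sigma\wedge\sum_{s=0}^n(\bar\partial\sigma)^s$. We have $\nabla\sigma=1-\bar\partial\sigma$ and $\nabla\bar\partial\sigma=0$, so $\nabla\omega=1$. Also $|\omega|\leq\Lambda^C|f|^{-2n-1}$ for some $C$.

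Hence $h=\omega\wedge g$, extended by zero, satisfies $|h|\leq\Lambda^Cw|f|^2$, and $\nabla h=g$ outside $Z$. Multiply $h$ by $\chi(|f|/\varepsilon)$, where $\chi$ is smooth, zero near $0$, and equal to $1$ on $[1,\infty)$. The term containing the derivative of the cutoff is locally $O(\varepsilon)$, so $\nabla h=g$ on $\C^n$. The last assertion follows from \eqref{E:quasi}.
\end{proof}

Now let $\Delta\not\equiv0$ be a $c\times c$ minor of the Jacobian matrix of $f$, say the one formed with $\zeta_1,\ldots,\zeta_c$. Put $Z_\Delta=Z\setminus\{\Delta=0\}$.

\begin{lemma}\label{T:newton}
There is a constant $C$ such that $\rho=|\Delta|\Lambda^{-C}$ is at most $1$, and such that on the open set $U=\{|f|<\rho^3\}$ there is a holomorphic map $r\colon U\to Z_\Delta$ with $|r(\zeta)-\zeta|\leq|f(\zeta)|/\rho(\zeta)$.
\end{lemma}

\begin{proof}
Fix $\zeta\in U$, and regard $f$ as a function of the first $c$ variables, the others being frozen. Let $A$ be its derivative at $\zeta$, and write $\rho=\rho(\zeta)$. If $C$ is large, then $\|A^{-1}\|\leq1/(2\rho)$, and the second derivative of $f$ has norm at most $1/\rho$ on the unit ball about $\zeta$.

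On the closed ball of radius $\rho^2$ about $\zeta$, the map $\xi\mapsto\xi-A^{-1}f(\xi)$ therefore has derivative of norm at most $1/2$. It moves the center by at most $|f(\zeta)|/(2\rho)<\rho^2/2$. So $\Delta$ has no zero in this ball, and $f$ has exactly one zero $r(\zeta)$ there, at distance at most $|f(\zeta)|/\rho<\rho^2$ from $\zeta$. Uniqueness and the implicit function theorem show that $r$ is holomorphic.
\end{proof}

Where $\Delta\neq0$, the functions $f_1,\ldots,f_c,\zeta_{c+1},\ldots,\zeta_n$ are local coordinates. By Cramer's rule, the coordinate vector fields $D_j=\partial/\partial f_j$ have coefficients in $\Delta^{-1}\A$, so they act on $\B[1/\Delta]$. We introduce the Euler operator and a polynomial in it:
\begin{equation}\label{E:euler}
\Theta=\sum_{j=1}^cf_jD_j,\qquad\qquad \pi_l=\prod_{s=1}^{l-1}\Bigl(1-\frac{\Theta}{s}\Bigr).
\end{equation}
Induction on $l$ gives
\begin{equation}\label{E:falling}
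\Theta(\Theta-1)\cdots(\Theta-l+1)=\sum_{j_1,\ldots,j_l}f_{j_1}\cdots f_{j_l}\,D_{j_1}\cdots D_{j_l}.
\end{equation}

\begin{proposition}\label{T:jacobian}
There is an integer $N$, depending only on $n$, such that the following statements hold.
\begin{enumerate}[(a)]
\item $H_i(f;\B)[1/\Delta]=0$ for all $i\geq1$.
\item If $F\in\B$ vanishes on $Z_\Delta$, then $\Delta^NF\in(f)\B$.
\item If $F\in\OO$ is moderate on $Z_\Delta$, then $\Delta^NF\in\A+(f)\OO$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $K(f;\B[1/\Delta])$ let $d=\sum e_j\wedge D_j$. In degree $i$ we have $\iota d+d\iota=\Theta+i$. Thus if $g$ is a cycle of degree $i$, then $\Theta g$ is a cycle homologous to $-ig$. It follows that the cycle
$$
g'=\Theta(\Theta-1)\cdots(\Theta-L+1)g
$$
is homologous to $(-i)(-i-1)\cdots(-i-L+1)\,g$, and for $i\geq1$ this scalar is not zero. By \eqref{E:falling}, the product of $g'$ with a power of $\Delta$ has coefficients in $(f)^L\B$. By Lemma \ref{T:koszul}, this product is a boundary.

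(b) Put $G=\Delta^{2L}\pi_LF$. Each application of $\Theta$ raises the power of $\Delta$ in the denominator by at most two. Hence $G\in\B$ and $G-\Delta^{2L}F\in(f)\B$. Near a point of $Z_\Delta$, expand $F$ in powers of $f_1,\ldots,f_c$. The term of degree $0$ vanishes, and $\Theta$ multiplies the term of degree $s$ by $s$. So $G$ vanishes to order $L$ at each point of $Z_\Delta$.

Let $w(\zeta)$ be the maximum of $|G|$ on the ball of radius $2$ about $\zeta$. On $U$, Schwarz's lemma at the point $r(\zeta)$ gives $|G|\leq w\,(|f|/\rho)^L$. Outside $U$ we have $\rho^3\leq|f|$. In both cases $\rho^{3L}|G|\leq w|f|^L$. By Lemma \ref{T:koszul}, $\Delta^{3L}G\in(f)\B$, and so $\Delta^{5L}F\in(f)\B$.

(c) We extend $F$ by means of the retraction $r$ and then correct the extension, as is customary for interpolating varieties (compare \cite{BT82}). Let $\chi$ be smooth, equal to $1$ on $[0,1/4]$, and zero on $[1/2,\infty)$. Put
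$$
G_1=\Delta^{3L+3}\,\chi(|f|/\rho^3)\;F\circ r
$$
on $U$, and $G_1=0$ elsewhere. This function is moderate and continuous.

Where $\Delta\neq0$, the cutoff is locally Lipschitz, with gradient at most $\Lambda^{C_1}\rho^{-3}$ and supported where $|f|\geq\rho^3/4$. Therefore $g=\bar\partial G_1$ satisfies $|g|\leq\Lambda^{C_2}|f|^L$ there. Since $G_1$ is locally bounded, the analytic set $\{\Delta=0\}$ contributes nothing to $\bar\partial G_1$.

Take $h$ from Lemma \ref{T:koszul}. Then $G_1+h$ is a cycle of degree $0$ in $\LL$, so by \eqref{E:quasi} it is homologous to some $G\in\A$. On a small ball about a point of $Z_\Delta$, we have $h=0$ and $G_1$ is holomorphic. By \eqref{E:quasi} on that ball, $G-G_1$ lies in the ideal generated by $f$ there. Thus $\Delta^{3L+3}F-G$ vanishes on $Z_\Delta$, and we apply (b) with $\B=\OO$.
\end{proof}

\begin{remark}\label{R:sequences}
Let $\OO^\sharp$ be the ring of all sequences in $\OO$, and $\A^\sharp$ the subring of sequences bounded by a single power of $\Lambda$. In H\"ormander's theorem and in the proofs above, the exponents of $\Lambda$ in the conclusions depend only on those in the hypotheses, and the powers of $\Delta$ depend only on $n$. So for fixed $f\in\A^c$, the results of this section also hold for the pair $(\A^\sharp,\OO^\sharp)$. In (c), the sequence $F$ is then assumed to be bounded on $Z_\Delta$ by a single power of $\Lambda$.
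\end{remark}

\section{Systems with Diophantine Symbols}

Let $k$ be a subfield of $\C$, let $Y\subset\C^M$ be a smooth irreducible affine variety defined over $k$, and let $R=k[Y]$. By a \emph{symbol map} we mean a map $\Phi\colon\C^n\to Y$ whose components belong to $\A$. Composition with $\Phi$ is a homomorphism $R\to\A$. In this way $\A$ and $\OO$ become $R$-modules, and matrices over $R$ become systems of convolution operators.

Let $\p\subset R$ be a prime ideal of height $c\geq1$. Since $R$ is regular, there are $f_1,\ldots,f_c\in\p$ and $\delta\in R\setminus\p$ such that
\begin{equation}\label{E:generic}
\delta\,\p\subset(f_1,\ldots,f_c).
\end{equation}
By the Jacobian criterion in characteristic zero, there are $k$-derivations $\theta_1,\ldots,\theta_c$ of $R$ with $\det(\theta_jf_l)\notin\p$. After applying Cramer's rule and replacing $\delta$ by a multiple, we can arrange that
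\begin{equation}\label{E:theta}
\theta_jf_j=\delta,\qquad\theta_jf_l=0\quad(j\neq l).
\end{equation}
For $g\in\OO^c$, let $J(g)$ be the vector of all $c\times c$ minors of the Jacobian matrix of $g$. If $c>n$, we put $J(g)=0$.

\begin{definition}\label{D:diophantine}
The prime $\p$ is \emph{good} for $\Phi$ if there are $f$ and $\delta$ as in \eqref{E:generic}, and positive integers $N,N'$, such that
\begin{equation}\label{E:diophantine}
|f\circ\Phi|+|J(f\circ\Phi)|\;\geq\;\Lambda^{-N'}\,|\delta\circ\Phi|^N\qquad\text{on }\C^n.
\end{equation}
We say that $\Phi$ is \emph{Diophantine} if every nonzero prime of $R$ is good.
\end{definition}

For $c\leq n$, the inequality \eqref{E:diophantine} is a quantitative form of the transversality of $\Phi$ to the variety of $\p$, away from $\{\delta=0\}$. For $c>n$ it is a joint lower bound of the kind used in \cite{GWKC}. It remains true, with a larger $N'$, if $\delta$ is replaced by a multiple. The identity map of $\C^n$ is Diophantine over $k=\C$, because in that case \eqref{E:theta} puts $\delta^c$ in the ideal generated by $J(f)$.

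When no confusion can arise, we use the same letter for an element of $R$ and its image in $\A$.

\subsection{The Compatibility Conditions}

\begin{theorem}\label{T:solvability}
Suppose that $\Phi$ is Diophantine.
\begin{enumerate}[(a)]
\item The $R$-modules $\A$, $\OO$ and $\OO/\A$ are flat, and so are $\A^\sharp$, $\OO^\sharp$ and $\OO^\sharp/\A^\sharp$.
\item Let $P$ be a $p\times q$ matrix over $R$, and let $Q$ be a matrix whose rows generate the $R$-module of relations among the rows of $P$. For $g\in\E^p$, the system $Pu=g$ has a solution $u\in\E^q$ if and only if $Qg=0$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first proves flatness at the generic point of each prime.

\begin{lemma}\label{T:good}
Let $\p$ be good, with $f$ and $\delta$ as in Definition \ref{D:diophantine}. Then a power of $\delta$ lies in the ideal of $\A$ generated by $f$ and $J(f)$. Moreover,
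$$
\Tor_i^R(B,R/\p)[1/\delta]=0\qquad(i\geq1)
$$
for each of the six modules $B$ in Theorem \ref{T:solvability}(a).
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma \ref{T:koszul} to the tuple $(f,J(f))$ and the function $\delta^{NL}$.

In the regular ring $R[1/\delta]$, the $c$ elements $f_j$ generate the prime $\p R[1/\delta]$, which has height $c$. Their Koszul complex is therefore a free resolution of $(R/\p)[1/\delta]$, and the module in question is $H_i(f;B)[1/\delta]$.

Consider the $\A$-modules
$$
H_i(f;\A),\qquad H_i(f;\OO)\qquad(i\geq1),\qquad\qquad \bigl(\A\cap(f)\OO\bigr)/(f)\A .
$$
Each of their elements is annihilated by the $f_j$. By Proposition \ref{T:jacobian}(a) and (b), it is also annihilated by a power of each minor $\Delta$. By the first assertion, it is annihilated by a power of $\delta$. This settles the cases $B=\A$ and $B=\OO$.

The last of the three modules is the kernel of $H_0(f;\A)\to H_0(f;\OO)$, so the long exact homology sequence settles the case $B=\OO/\A$. By Remark \ref{R:sequences}, the same argument applies to sequences.
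\end{proof}

The second lemma removes the denominator $\delta$. Its descending induction is familiar from the proof that big Cohen--Macaulay modules over regular rings are flat \cite{HH92}.

\begin{lemma}\label{T:flat}
Let $R$ be any Noetherian commutative ring of finite global dimension, and let $B$ be an $R$-module. Suppose that for each prime $\p$ there is a $\delta\notin\p$ with $\Tor_i^R(B,R/\p)[1/\delta]=0$ for all $i\geq1$. Then $B$ is flat.
\end{lemma}

\begin{proof}
The functor $\Tor_{i+1}(B,\cdot)$ is zero for large $i$. Suppose that it is zero for some $i\geq1$. Then $\Tor_i(B,\cdot)$ preserves injections. Multiplication by $\delta$ is injective on $R/\p$, hence on $\Tor_i(B,R/\p)$. The hypothesis now gives $\Tor_i(B,R/\p)=0$.

Every finitely generated module has a finite filtration with quotients of the form $R/\p$, and $\Tor$ commutes with direct limits. So $\Tor_i(B,\cdot)=0$, and we can descend to $i=1$.
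\end{proof}

\begin{lemma}\label{T:closed}
Let $P$ be a $p\times q$ matrix over $R$, and put $V=R^q/\tP R^p$. If $\A\otimes_RV\to\OO\otimes_RV$ is injective, then $\tP\A^p$ is closed in $\A^q=(\E')^q$, and $P\colon\E^q\to\E^p$ has closed range.
\end{lemma}

\begin{proof}
The hypothesis says that
\begin{equation}\label{E:pure}
\tP\A^p=\A^q\cap\tP\OO^p.
\end{equation}
By Cartan's theorems, $\tP\OO^p$ is closed in $\OO^q$. Hence $\tP\A^p$ is strongly closed, and by reflexivity it is weak* closed. Now apply the closed range theorem for Fr\'echet spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:solvability}]
Part (a) follows from Lemmas \ref{T:good} and \ref{T:flat}; for $\p=0$ there is nothing to check.

Since $\OO/\A$ is flat, Lemma \ref{T:closed} applies. Thus the range of $P$ is the annihilator of the kernel of $\tP$ in $\A^p$. Since $\A$ is flat, this kernel is generated by the rows of $Q$, so its annihilator is the kernel of $Q$ in $\E^p$. This proves (b).
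\end{proof}

\subsection{The Fundamental Principle}

\begin{theorem}\label{T:principle}
Suppose that $\Phi$ is Diophantine, and let $P$ be a $p\times q$ matrix over $R$. There are finitely many analytic sets $Z_\nu\subset\C^n$ and $\C^q$-valued functions $b_\nu(\zeta,x)$, polynomial in $x$ with coefficients in $\A$, which have the following properties. For each $\zeta\in Z_\nu$, the function $b_\nu(\zeta,x)e^{i\zeta\cdot x}$ solves $Pu=0$. The smooth solutions of $Pu=0$ are exactly the functions
\begin{equation}\label{E:principle}
u(x)=\sum_\nu\int_{Z_\nu}b_\nu(\zeta,x)\,e^{i\zeta\cdot x}\,d\mu_\nu(\zeta),
\end{equation}
where the $\mu_\nu$ are measures such that $\int\Lambda^N\,d|\mu_\nu|<\infty$ for all $N$.
\end{theorem}

\begin{proof}
By primary decomposition, $V=R^q/\tP R^p$ embeds in a finite direct sum of quotients $V'$ of $V$, each of which has a single associated prime.

\emph{Step 1: Noetherian operators.} Fix one such $V'$, with prime $\p$, and choose $l$ with $\p^lV'=0$. Take $f$ and $\delta$ from Definition \ref{D:diophantine}. Replacing $\delta$ by a multiple, we may assume that each $\p^sV'/\p^{s+1}V'$ becomes free over $(R/\p)[1/\delta]$ when $\delta$ is inverted. Let the elements $m_\nu\in V'$ lift bases of these modules. Let $\Delta\not\equiv0$ be a component of $J(f)$. (If $\p=0$, take $f$ empty, $\Delta=1$, $l=1$ and $Z=\C^n$. Proposition \ref{T:jacobian}(c) is then trivial.)

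Let $B$ be any of $\A$, $\A^\sharp$, $\OO^\sharp$, with $\delta\Delta$ inverted. The derivation $\Theta$ of \eqref{E:euler} satisfies $\Theta f_j=f_j$, so it acts on $B/(f)^l$. By \eqref{E:falling} it is diagonalizable there, with eigenvalues among $0,\ldots,l-1$. It therefore defines a grading. The part of positive degree is the image of $\Theta$, and it equals the ideal $(f)$. So the projection $\pi_l$ onto degree zero induces a ring homomorphism
$$
\pi\colon B/(f)\to B/(f)^l
$$
which is a right inverse of the quotient map.

Through $\pi$, the module $B\otimes_RV'$ becomes a module over $B/(f)$. As $B$ is flat over $R$, this module is filtered with the free quotients $B\otimes_R(\p^sV'/\p^{s+1}V')$. Hence it is free, with basis $(m_\nu)$.

Let us compute the coordinates of the class of $F=(F_1,\ldots,F_q)\in B^q$. By \eqref{E:euler} we can write $1=\pi_l+\sum f_jT_j$, where the $T_j$ are differential operators with coefficients in $\A[1/\Delta]$. Iterating, we obtain
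$$
F_j\equiv\sum_{|\beta|<l}f^\beta\,\pi(T_\beta F_j)\pmod{(f)^l},
$$
with operators $T_\beta$ of the same kind. Next, expand the products of the $f^\beta$ with the standard generators of $V'$ in the basis $(m_\nu)$, working over $\A[1/\delta\Delta]$. We conclude that the class of $F$ is
\begin{equation}\label{E:coordinates}
\sum_\nu\pi\bigl((\delta\Delta)^{-a}N_\nu F\bigr)\,m_\nu,
\end{equation}
where the integer $a$ and the differential operators $N_\nu\colon\OO^q\to\OO$ do not depend on $B$ or $F$. By increasing $a$, we may assume that the coefficients of $N_\nu$ lie in $\delta\Delta\A$.

Put $Z_\nu=\{f=0\}$. If $F\in\tP\A^p$, then all its coordinates are zero, so $N_\nu F$ vanishes on $Z_\nu$. Let the $j$th component of $b_\nu(\zeta,x)e^{i\zeta\cdot x}$ be the result of applying $N_\nu$ to $e^{i\zeta\cdot x}$ times the $j$th standard vector. This function of $x$ represents the functional $F\mapsto N_\nu F(\zeta)$ on $(\E')^q$. So for $\zeta\in Z_\nu$ it solves $Pu=0$. From now on $\nu$ runs over the operators obtained from all choices of $V'$ and $\Delta$.

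\emph{Step 2: An estimate.} Let $F$ be a sequence in $\A^q$ such that the sequences $N_\nu F$ are bounded on $Z_\nu$ by a single power of $\Lambda$. We claim that $F$ is congruent modulo $\tP\A^p$ to a sequence in $(\A^\sharp)^q$.

Let $[F]$ be its class in $(\OO^\sharp/\A^\sharp)\otimes_RV'$. By Proposition \ref{T:jacobian}(c), Remark \ref{R:sequences} and \eqref{E:coordinates}, the class $[F]$ is annihilated by a power of $\delta\Delta$, for each $\Delta$. It is also annihilated by $(f)^l$. By the first assertion of Lemma \ref{T:good}, it is annihilated by a power of $\delta$. But $\delta$ is injective on $V'$ and $\OO^\sharp/\A^\sharp$ is flat, so $[F]=0$.

This holds for every $V'$. By flatness again, the class of $F$ in $(\OO^\sharp/\A^\sharp)\otimes_RV$ is zero. Together with \eqref{E:pure}, this proves the claim.

\emph{Step 3: Duality.} Let $\mathcal C_N$ be the Banach space of continuous functions on the disjoint union of the $Z_\nu$ which are $o(\Lambda^N)$ at infinity. The inductive limit $\mathcal C$ of these spaces is a (DF)-space, and each of its bounded sets is bounded by a single power of $\Lambda$. By Lemma \ref{T:closed}, $X=\A^q/\tP\A^p$ is a Hausdorff quotient of the dual of a Fr\'echet--Schwartz space, so it is a Montel space.

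The $N_\nu$ define a continuous linear map $X\to\mathcal C$. By Step 2, preimages of bounded sets are bounded. Baernstein's lemma \cite{Bae71} states that a continuous linear map from a Montel space to a (DF)-space with this property is a topological embedding.

A solution $u$ is a continuous linear functional on $X$. It therefore extends to $\mathcal C$, where it is given by measures $\mu_\nu$ which integrate every power of $\Lambda$. Evaluating on Dirac measures gives \eqref{E:principle}. Conversely, the integrals in \eqref{E:principle} converge in $\E^q$, so they are solutions.
\end{proof}

\section{Differential-Difference Systems}

We now return to the system \eqref{E:system}.

\begin{question}\label{Q:shifts}
For which shifts $h_1,\ldots,h_m$ are the compatibility conditions \eqref{E:compat} sufficient for the solvability of \eqref{E:system}?
\end{question}

The answer depends on whether we fix $P$ first, or ask about all $P$ at once.

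\subsection{The Case When There Are Two Independent Shifts}

The following obstruction is of a known type. We use the open mapping argument by which \cite{GWKC} treats Liouville times.

\begin{proposition}\label{T:obstruction}
Suppose that $h_1$ and $h_2$ are linearly independent over $\mathbb Z$. Then some system with the shifts $h_1,h_2$ does not have closed range. If $n=1$ and $h_2/h_1$ is a Liouville number, then $u\mapsto(\tau_1u-u,\,\tau_2u-u)$ is such a system.
\end{proposition}

\begin{proof}
Choose a linear form $\ell$ on $\R^n$ such that $\ell(h_1)=1$ and $\alpha=\ell(h_2)$ is irrational. Consider the points $\lambda$ of the unit circle such that for every $N$ there is an integer $q_N\geq2$ with
$$
|e^{2\pi iq_N\alpha}-\lambda|<q_N^{-N}.
$$
They form a dense $G_\delta$ set, so we can choose one which is not of the form $e^{2\pi iq\alpha}$ with $q\in\mathbb Z$.

Let $Pu$ consist of $\tau_1u-u$, of $\tau_2u-\lambda u$, and of the derivatives of $u$ along a basis of $\ker\ell$. If $Pu=0$, then $u$ is a periodic function of $\ell(x)$ all of whose Fourier coefficients vanish. So $P$ is injective. The functions $u_N=e^{2\pi iq_N\ell}$ have modulus $1$, while $Pu_N\to0$ with all derivatives. By the open mapping theorem, the range of $P$ is not closed.

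If $\alpha$ is a Liouville number, we can take $\lambda=1$ instead. The kernel then consists of the constants, and the derivatives of $u_N$ show that $u_N$ does not tend to $0$ modulo constants.
\end{proof}

\subsection{The Case When the Lengths Are Generic}

Fix $v_1,\ldots,v_m\in\R^n$, and let $h_j=t_jv_j$. We introduce the operators
\begin{equation}\label{E:segment}
I_ju(x)=\int_0^{t_j}u(x+sv_j)\,ds,\qquad\text{so that}\qquad\tau_j=1+(v_j\cdot\partial)I_j.
\end{equation}
Every system \eqref{E:system} can thus be written as a matrix of polynomials in the $\partial_l$ and the $I_j$.

The $I_j$ are needed in order to state the compatibility conditions. For example, let $n=1$ and $v_1=v_2=1$. The equations $\tau_ju-u=g_j$ $(j=1,2)$ imply $I_2g_1=I_1g_2$. For constant $g_j$, this does not follow from $(\tau_2-1)g_1=(\tau_1-1)g_2$. Operators of this kind are used in the theory of delay systems \cite{GL97}, and a common factor is divided out in the same way for rational times in \cite{GWKC}.

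\begin{theorem}\label{T:main}
Let $k\subset\C$ be a countable field which contains $i$ and the coordinates of the $v_j$. There is a set $\mathcal N\subset\R^m$ of Hausdorff dimension at most $m-1$ such that the following holds for all $t\notin\mathcal N$.

Let $P$ be any matrix over the polynomial ring $k[\partial_1,\ldots,\partial_n,I_1,\ldots,I_m]$, and let the rows of $Q$ generate the relations among the rows of $P$ over this ring. Then:
\begin{enumerate}[(a)]
\item For smooth $g$, the system $Pu=g$ has a smooth solution if and only if $Qg=0$. In particular, $P$ has closed range.
\item The smooth solutions of $Pu=0$ have the representation \eqref{E:principle}.
\end{enumerate}
\end{theorem}

Any given system has its coefficients in such a field $k$. We deduce the theorem from a statement about general families of symbol maps. Without growth conditions, it is a known principle that a generic map is homologically transverse to a given module; see Tougeron \cite{Tou72} and Miller and Speyer \cite{MS08}. What we need is a version with bounds at infinity.

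\begin{theorem}\label{T:generic}
Let $k$ be countable, and let $\Phi_t\colon\C^n\to Y$, $t\in\R^d$, be symbol maps, smooth in $(\zeta,t)$. Assume that the following conditions hold, locally uniformly in $t$.
\begin{enumerate}[(i)]
\item $\Phi_t$ and each of its derivatives in $t$ is moderate.
\item There is an $N$ such that every tangent vector $\xi$ to $Y$ at $\Phi_t(\zeta)$ is a complex linear combination of the vectors $\partial\Phi/\partial\zeta_l$ and $\partial\Phi/\partial t_j$, with coefficients of modulus at most $\Lambda(\zeta)^N|\xi|$.
\end{enumerate}
Then $\Phi_t$ is Diophantine for all $t$ outside a set of Hausdorff dimension at most $d-1$.
\end{theorem}

The proof uses a variant of Yomdin's estimate for near-critical values \cite{YC04}. We include a proof because our parameters are real, whereas the linear combinations in (ii) are complex. The facts about semialgebraic sets which we use are in \cite[Ch.~4--5]{YC04}.

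\begin{lemma}\label{T:sard}
Let $g\colon[0,1]^a\times[0,1]^d\to\C^c$ have all derivatives of order at most $\kappa+1$ bounded by $B\geq1$, where $\kappa\geq1$. Let $0<\varepsilon,\eta<1$, and suppose that $s=B\varepsilon/\eta\leq1$. Let $E$ be the set of $t$ for which there are a point $x$ and a unit vector $w\in\C^c$ such that
\begin{equation}\label{E:critical}
|g(x,t)|\leq\varepsilon,\qquad|w\cdot\partial_xg(x,t)|\leq\varepsilon,\qquad|w\cdot\partial_tg(x,t)|\geq\eta.
\end{equation}
Then $E$ can be covered by $C\varepsilon^{-(a+d)/\kappa}s^{1-d}$ cubes of side $s$, where $C$ depends only on $a,c,d,\kappa$.
\end{lemma}

\begin{proof}
Divide the domain into $O(\varepsilon^{-(a+d)/\kappa})$ cubes of side at most $\varepsilon^{1/\kappa}$. It suffices to cover the contribution of each of them by $O(s^{1-d})$ cubes. On one of them, let $p$ be the Taylor polynomial of $g$ of degree $\kappa$. Then $g-p$ and its first derivatives are $O(B\varepsilon)=O(s\eta)$.

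We may assume that $s$ is smaller than a suitable constant, since otherwise the lemma is trivial. Then \eqref{E:critical} implies the same inequalities for $p$, with $\varepsilon'=O(B\varepsilon)$ in place of $\varepsilon$ and $\eta/2$ in place of $\eta$. Let $E'$ be the set of $t$ for which these new inequalities have a solution $(x,w)$ with $(x,t)$ in our cube. It is semialgebraic of bounded complexity, and we can choose a solution $(x(t),w(t))$ which is semialgebraic of bounded complexity.

Put $q(t)=p(x(t),t)$. Almost every point of $E'$ is an interior point at which $x(t)$ is differentiable. At such a point the chain rule gives
$$
\frac\eta2\leq|w\cdot\partial_tp|\leq\sum_{j=1}^d\Bigl(\Bigl|\frac{\partial q}{\partial t_j}\Bigr|+\varepsilon'\Bigl|\frac{\partial x}{\partial t_j}\Bigr|\Bigr).
$$
On each line parallel to an axis, the real components of $q$ and $x$ are piecewise monotone, with a bounded number of pieces. They are bounded by $\varepsilon'$ and $1$, respectively. So the integral of the right hand side over $E'$ is $O(\varepsilon')$, and $E'$ has measure $O(s)$.

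In a grid of side $s$, therefore, $O(s^{1-d})$ cubes lie inside $E'$. The boundary of $E'$ is semialgebraic of bounded complexity and of dimension less than $d$, so it meets $O(s^{1-d})$ cubes as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
The ring $R$ has countably many primes. So we fix a prime $\p$ of height $c\geq1$ and a unit cube of parameters, and we let $E$ be the set of $t$ in this cube for which $\p$ is not good. Given $\gamma>0$, we show that $E$ has $(d-1+\gamma)$-dimensional measure zero.

Take $f$, $\delta$ and $\theta_j$ as in \eqref{E:generic} and \eqref{E:theta}. Put $g(\zeta,t)=f(\Phi_t(\zeta))$ and $e(\zeta,t)=\delta(\Phi_t(\zeta))$, and let $x\in\R^{2n}$ be the real coordinates of $\zeta$. Let $w\in\C^c$ be a unit vector. At $\Phi_t(\zeta)$, the tangent vector $\sum\bar w_j\theta_j$ has moderate length, and the derivative of $w\cdot f$ along it is $e$. By (i) and (ii), there is thus a $C_0$ such that
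\begin{equation}\label{E:submersion}
|e|\leq\Lambda^{C_0-1},\qquad\qquad|e|\leq\Lambda^{C_0}\bigl(|w\cdot\partial_xg|+|w\cdot\partial_tg|\bigr).
\end{equation}

Let $t\in E$, and let $N\geq3$ be an integer. Since \eqref{E:diophantine} fails for all exponents, there is a point $\zeta$ at which $e\neq0$ and
$$
|g|+|J(g)|<b^{-2cN},\qquad\text{where }b=\Lambda^{C_0}/|e|\geq\Lambda\geq2.
$$
Here $J$ is taken with respect to $\zeta$. Choose an integer $\nu\geq1$ with $b\leq2^\nu\leq b^2$.

If $c\leq n$, then $|J(g)|$ is the product of the $c$ singular values of $\partial_\zeta g$. If $c>n$, then $\partial_\zeta g$ has rank less than $c$. In both cases there is a unit vector $w$ with $|w\cdot\partial_\zeta g|\leq2^{-\nu N}$. Because $g$ is holomorphic in $\zeta$, it follows from \eqref{E:submersion} that \eqref{E:critical} holds with
$$
\varepsilon=2^{1-\nu N},\qquad\eta=2^{-\nu-1},
$$
at a point where $\Lambda\leq2^\nu$.

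Fix $\kappa\geq2(2n+d)/\gamma$. By (i) and Cauchy's estimates, there is a $C_1$, independent of $\nu$ and $N$, such that $\{\Lambda\leq2^\nu\}$ is covered by $2^{C_1\nu}$ unit cubes on which Lemma \ref{T:sard} applies with $B=2^{C_1\nu}$. The resulting side length is $s=4\cdot2^{(C_1+1-N)\nu}$, which is at most $1$ for large $N$.

Letting $\nu$ vary, we obtain a covering of $E$ by cubes. The sum of the $(d-1+\gamma)$th powers of their sides is at most
$$
C\sum_{\nu\geq1}2^{C_1\nu}\,\varepsilon^{-\gamma/2}\,s^\gamma\;\leq\;C'\sum_{\nu\geq1}2^{(C_2-N\gamma/2)\nu},
$$
with constants independent of $N$. This tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $Y=\C^{n+m}$ and $\Phi_t(\zeta)=(\zeta,y_1,\ldots,y_m)$, where
$$
y_j=\int_0^{t_j}e^{isv_j\cdot\zeta}\,ds
$$
is the symbol of $I_j$. The symbol of $\partial_l$ is $i\zeta_l$, so $k[Y]$ is the ring in the theorem.

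Condition (i) of Theorem \ref{T:generic} is clear. To check (ii), subtract from $\xi$ a combination of the $\partial\Phi/\partial\zeta_l$ so as to make its first $n$ coordinates zero. The vector $\partial\Phi/\partial t_j$ is the $y_j$ coordinate vector multiplied by $e^{it_jv_j\cdot\zeta}$, and the reciprocal of this factor is moderate. So (ii) holds. Theorems \ref{T:generic}, \ref{T:solvability} and \ref{T:principle} now give the result.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}[(a)]
\item Let $n=1$, $m\geq2$ and $v_1=v_2=1$. By Proposition \ref{T:obstruction}, $\mathcal N$ contains every $t$ for which $t_2/t_1$ is a Liouville number. These points form a residual set of dimension at least $m-1$, so the bound in Theorem \ref{T:main} is sharp. The same proposition shows that $\mathcal N$ must depend on $k$.
\item Let $t\notin\mathcal N$, and let $F_1,\ldots,F_p$ be polynomials over $k$ in $\zeta$ and the $e^{ih_j\cdot\zeta}$. By \eqref{E:pure}, the ideal which they generate in $\A$ is closed, and it contains every element of $\A$ which lies in it locally. If the $F_j$ have no common zero, this gives a B\'ezout identity $\sum G_jF_j=1$ with $G_j\in\A$.
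\item The directions may also vary. Apply Theorem \ref{T:generic} to the maps $\zeta\mapsto(\zeta,y,v)$, with $(t,v)\in\R^{m+nm}$ as the parameter. Where all $t_j$ are nonzero, $(t,v)\mapsto(t,h)$ is a diffeomorphism. So a given system \eqref{E:system} has closed range, and satisfies \eqref{E:principle}, for all $(h_1,\ldots,h_m)\in\R^{nm}$ outside a set of dimension at most $nm-1$.
\end{enumerate}
\end{remark}

\subsection{The Case When the Shifts Generate a Cyclic Group}

We now answer Question \ref{Q:shifts} for all $P$ at once.

\begin{theorem}\label{T:cyclic}
Let $\Gamma$ be a finitely generated subgroup of $\R^n$. Every differential-difference system with complex coefficients and shifts in $\Gamma$ has closed range if and only if $\Gamma$ is cyclic (possibly trivial).
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{T:obstruction}. For sufficiency, we may assume that $\Gamma$ is contained in the group generated by the first standard vector. Write $\zeta=(\zeta_1,\zeta')$, let $R=\C[\zeta_1,z^{\pm1},\zeta']$, and use the symbol map given by $z=e^{i\zeta_1}$. The partial derivatives on $\C^n$ correspond to the derivations
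$$
X_1=\frac{\partial}{\partial\zeta_1}+iz\frac{\partial}{\partial z},\qquad X_j=\frac{\partial}{\partial\zeta_j}\quad(j\geq2)
$$
of $R$. By Lemma \ref{T:closed}, we must show that $\A\otimes_RV\to\OO\otimes_RV$ is injective for each finitely generated $R$-module $V$.

We claim that a nonzero prime $\p$ with $\p\cap\C[\zeta_1]=0$ is good. Let $c$ be its height. It suffices to find $f_1,\ldots,f_c\in\p$ such that some $c\times c$ minor of $(X_jf_l)$ is not in $\p$. Indeed, such elements generate $\p R_\p$, and we can take for $\delta$ a multiple of the minor.

The prime $\mathfrak q=\p\cap\C[\zeta_1,z^{\pm1}]$ is not maximal. So it is zero, or it is generated by an irreducible element $\varphi$. In the polynomial ring in $\zeta'$ over the residue field of $\mathfrak q$, the ideal $\p$ defines a prime of height $c$ or $c-1$, respectively. The Jacobian criterion gives that many elements of $\p$ with a minor in the variables $\zeta'$ outside $\p$.

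If $\mathfrak q=(\varphi)$, we adjoin $\varphi$ to these elements, which multiplies the minor by $X_1\varphi$. This factor is not in $(\varphi)$. Otherwise the curve $\{\varphi=0\}$ would contain an integral curve $z=z_0e^{i\zeta_1}$ of $X_1$ with $z_0\neq0$, and such curves are Zariski dense. The claim follows.

For an $R$-module $B$, put $B^\flat=\C(\zeta_1)\otimes_{\C[\zeta_1]}B$. By the claim and Lemma \ref{T:good}, we can apply Lemma \ref{T:flat} over the ring $R^\flat$. Thus $\A^\flat$, $\OO^\flat$ and $(\OO/\A)^\flat$ are flat over $R^\flat$, hence over $R$. For $\B=\A$ and $\B=\OO$ we therefore have exact sequences
$$
0\to\Tor_1^R(\B^\flat/\B,V)\to\B\otimes_RV\to\B^\flat\otimes_RV,
$$
and the map $\A^\flat\otimes_RV\to\OO^\flat\otimes_RV$ is injective. It remains to show that the map between the left hand terms is injective.

Let $T=\C(\zeta_1)/\C[\zeta_1]$ be the module of principal parts, on which $z$ acts as multiplication by $e^{i\zeta_1}$. Let $\B'$ be the analogue of $\B$ in the variables $\zeta'$. Taylor expansion along the hyperplanes $\zeta_1=\text{const}$ gives
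$$
\B^\flat/\B=T\otimes_\C\B'=T[\zeta']\otimes_{\C[\zeta']}\B'.
$$
Theorem \ref{T:solvability}, applied to the identity map of $\C^{n-1}$, shows that $\A'$, $\OO'$ and $\OO'/\A'$ are flat over $\C[\zeta']$. Consequently
$$
\Tor_1^R(\B^\flat/\B,V)=\Tor_1^R(T[\zeta'],V)\otimes_{\C[\zeta']}\B',
$$
and the map induced by $\A'\subset\OO'$ is injective.
\end{proof}

\section{Extensions to Other Convolution Systems}

Theorem \ref{T:generic} uses no special property of exponential polynomials. We close with two other cases of it.

For arbitrary convolution systems in several variables, even the density of exponential solutions can fail. Gurevich \cite{Gur75} found systems which have nonzero solutions but no exponential ones. The next theorem shows that this behavior disappears under almost every change of the eigenvalues.

\begin{theorem}\label{T:convolution}
Let $T_1,\ldots,T_m$ be convolution operators on $\E$ with arbitrary compactly supported kernels. For all $t\in\R^m$ outside a set of Hausdorff dimension at most $m-1$, the following holds. Given $g_1,\ldots,g_m\in\E$, the system
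$$
(T_j-t_j)u=g_j,\qquad j=1,\ldots,m,
$$
has a smooth solution if and only if $(T_j-t_j)g_l=(T_l-t_l)g_j$ for all $j$ and $l$. Moreover, the smooth solutions of the homogeneous system have the representation \eqref{E:principle}.
\end{theorem}

\begin{proof}
Let $F_j$ be the symbol of $T_j$. Take $k=\mathbb Q$, $Y=\C^m$ and $\Phi_t=(F_1-t_1,\ldots,F_m-t_m)$. The hypotheses of Theorem \ref{T:generic} hold, since $-\partial\Phi/\partial t_j$ is the $j$th standard vector. Let $P$ be the column of coordinate functions on $Y$. Its relations are generated by the Koszul relations. Now apply Theorems \ref{T:solvability} and \ref{T:principle}.
\end{proof}

Finally, let $S_t$ and $S_t'$ be the wave propagators considered in \cite{GWKC}. Their symbols are $\sin(t\sqrt{\zeta\cdot\zeta})/\sqrt{\zeta\cdot\zeta}$ and $\cos(t\sqrt{\zeta\cdot\zeta})$. Any system of constant coefficient differential equations linking the snapshots of several waves at times $t_1,\ldots,t_m$ becomes, in terms of the Cauchy data, a matrix over the ring
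$$
R=k[\zeta,a_1,b_1,\ldots,a_m,b_m]\big/\bigl(a_j^2+(\zeta\cdot\zeta)\,b_j^2-1:\ 1\leq j\leq m\bigr).
$$
Here $k$ is a suitable countable field, and $\zeta_l$, $a_j$, $b_j$ act as $-i\partial_l$, $S_{t_j}'$, $S_{t_j}$.

\begin{theorem}\label{T:waves}
For all $(t_1,\ldots,t_m)$ outside a set of Hausdorff dimension at most $m-1$, the conclusions of Theorems \ref{T:solvability} and \ref{T:principle} hold for every matrix over this ring.
\end{theorem}

\begin{proof}
The defining equations show that $a_j$ and $(\zeta\cdot\zeta)b_j$ never vanish together. So the variety $Y$ of $R$ is smooth over $\C^n$. It is irreducible, because its general fiber is a product of irreducible conics.

The tangent space to a fiber is spanned by the mutually orthogonal vectors $\partial\Phi/\partial t_j$, whose components in the $(a_j,b_j)$-plane are $(-(\zeta\cdot\zeta)b_j,\,a_j)$. Since $a_j$ and $b_j$ are moderate, the identity $a_j\cdot a_j+b_j\cdot(\zeta\cdot\zeta)b_j=1$ bounds the lengths of these vectors from below by a negative power of $\Lambda$. The hypotheses of Theorem \ref{T:generic} now follow as in the proof of Theorem \ref{T:main}.
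\end{proof}

\begin{thebibliography}{GWKC23}

\bibitem[And04]{And04} M. Andersson, Residue currents and ideals of holomorphic functions, \emph{Bull. Sci. Math.} 128 (2004), 481--512.

\bibitem[Bae71]{Bae71} A. Baernstein II, Representation of holomorphic functions by boundary integrals, \emph{Trans. Amer. Math. Soc.} 160 (1971), 27--37.

\bibitem[BT80]{BT80} C. A. Berenstein and B. A. Taylor, Interpolation problems in $\C^n$ with applications to harmonic analysis, \emph{J. Analyse Math.} 38 (1980), 188--254.

\bibitem[BT82]{BT82} C. A. Berenstein and B. A. Taylor, On the geometry of interpolating varieties, in \emph{S\'eminaire Lelong--Skoda 1980/81}, Lecture Notes in Math. 919, Springer, 1982.

\bibitem[BTY83]{BTY83} C. A. Berenstein, B. A. Taylor and A. Yger, Sur les syst\`emes d'\'equations diff\'erence-diff\'erentielles, \emph{Ann. Inst. Fourier} 33 (1983), 109--130.

\bibitem[BY86]{BY86} C. A. Berenstein and A. Yger, Ideals generated by exponential-polynomials, \emph{Adv. Math.} 60 (1986), 1--80.

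\bibitem[BY95]{BY95} C. A. Berenstein and A. Yger, Exponential polynomials and $\mathcal D$-modules, \emph{Compositio Math.} 95 (1995), 131--181.

\bibitem[Ehr55]{Ehr55} L. Ehrenpreis, Solution of some problems of division II, \emph{Amer. J. Math.} 77 (1955), 286--292.

\bibitem[Ehr70]{Ehr70} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley-Interscience, 1970.

\bibitem[GL97]{GL97} H. Gluesing-Luerssen, A behavioral approach to delay-differential systems, \emph{SIAM J. Control Optim.} 35 (1997), 480--499.

\bibitem[GWKC23]{GWKC} F. Gonzalez, J. Wang, T. Kakehi and J. Christensen, The snapshot problem for the wave equation, arXiv:2308.12208.

\bibitem[Gur75]{Gur75} D. I. Gurevich, Counterexamples to a problem of L. Schwartz, \emph{Funct. Anal. Appl.} 9 (1975), 116--120.

\bibitem[HH92]{HH92} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, \emph{Ann. of Math.} 135 (1992), 53--89.

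\bibitem[H\"or67]{Hor67} L. H\"ormander, Generators for some rings of analytic functions, \emph{Bull. Amer. Math. Soc.} 73 (1967), 943--949.

\bibitem[H\"or90]{Hor90} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[KT71]{KT71} J. J. Kelleher and B. A. Taylor, Finitely generated ideals in rings of analytic functions, \emph{Math. Ann.} 193 (1971), 225--237.

\bibitem[Mei71]{Mei71} G. H. Meisters, Translation-invariant linear forms and a formula for the Dirac measure, \emph{J. Funct. Anal.} 8 (1971), 173--188.

\bibitem[MS08]{MS08} E. Miller and D. Speyer, A Kleiman--Bertini theorem for sheaf tensor products, \emph{J. Algebraic Geom.} 17 (2008), 335--340.

\bibitem[Pal70]{Pal70} V. P. Palamodov, \emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.

\bibitem[Tou72]{Tou72} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

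\bibitem[YC04]{YC04} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}
\end{document}
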